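# Quasi-isotopy, cables and the Whitehead links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melikhov and Repovš proved that $k$-quasi-isotopic links are $(k+1)$-cobordant and have the same $\bar\mu$-invariants of length $\le 2k+3$. We show that weak $k$-quasi-isotopy suffices for both conclusions. Under $k$-quasi-isotopy the length can be arbitrary, provided that no index occurs more than $2k+1$ times; in fact we determine exactly which parallel cables keep their link homotopy class. We also show that $k$-quasi-isotopy implies self $C_{k+1}$-equivalence modulo local knots. All these bounds are sharp.

We then prove that the $n$-fold Whitehead double $\mathcal W_n$ of the Hopf link is not $n$-quasi-isotopic to the unlink, as Melikhov and Repovš conjectured. The companion conjecture turns out to be false: $\mathcal W_n$ is strongly $1$-quasi-isotopic to the unlink for every $n\ge2$.

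## 1. Introduction

Cobordism and Milnor's invariants are treated in §2, and claspers and the Jones polynomial in §3. These sections both rest on Lemma 1.3 and do not depend on each other. §4 needs only the definition below. All links are oriented PL links in $S^3$.

### 1.1. Definition

Let $f\colon mS^1\to S^3$ be a PL map with a single double point $x$. Following [MR1], [MR2], we call $f$ a *$k$-quasi-embedding* if there are compact polyhedra $P_0=\{x\},P_1,\dots,P_k\subset S^3$ and arcs $J_0,\dots,J_k\subset mS^1$, with $\partial J_0=f^{-1}(x)$, such that

(i) $f^{-1}(P_j)\subset J_j$ for $j\le k$;

(ii) $P_j\cup f(J_j)\subset P_{j+1}$ for $j<k$, and this inclusion is null-homotopic.

In the *weak* version the inclusions need only be zero on reduced homology. In the *strong* version $P_1,\dots,P_k$ are balls. The loop $f(J_0)$ is the *lobe*.

Two links are *(weakly, strongly) $k$-quasi-isotopic* if they are related by ambient isotopies and crossing changes whose intermediate singular links are (weak, strong) $k$-quasi-embeddings. The prefix *null-* means that one of the links is the unlink. Strong $1$-quasi-isotopy allows exactly those self-crossings for which one of the two loops of the singular component lies in a ball missing the other components [MR2; §1.1].

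For $\mathbf n=(n_1,\dots,n_m)$ with $n_i\ge0$, the *cable* $L^{\mathbf n}$ consists of $n_i$ zero-framed parallel copies of the $i$-th component of $L$, for each $i$.

### 1.2. Examples

(i) Milnor's link $\mathcal M_{k+1}$ is strongly null-$k$-quasi-isotopic, by one crossing change on its first component. Its invariant $\bar\mu(1\dots122)$, with $2k+2$ ones, is nonzero, and it is not $(k+2)$-cobordant to the unlink [MR2; §§1.2, 3.3, 3.4].

(ii) Let $\mathcal W_n$ be the $n$-fold untwisted left-handed Whitehead double of the Hopf link. It does not matter which component is doubled at each stage, and $\mathcal W_n$ is null-$(n-1)$-quasi-isotopic [MR2; §1.2].

Conjecture 1.1 of [MR2] asserts that (a) $\mathcal W_n$ is not null-$n$-quasi-isotopic, even weakly, and (b) $\mathcal W_n$ is not strongly null-$1$-quasi-isotopic. Both parts are restated as open in [Me; §3], without the words "even weakly".

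### 1.3. Results

**Theorem 1.1.** *(a) Weakly $k$-quasi-isotopic links are $(k+1)$-cobordant. Their $\mathbf n$-cables are link homotopic whenever $\sum n_i\le2k+3$.*

*(b) The link homotopy class of $L^{\mathbf n}$ is an invariant of $k$-quasi-isotopy if and only if for every $i$*
$$n_i\le 2k+1\qquad\text{or}\qquad\sum_{j\ne i}n_j\le1.$$

*(c) $k$-Quasi-isotopic links are related by ambient isotopies, self $C_{k+1}$-moves, and insertions and deletions of local knots. Here $k+1$ cannot be replaced by $k+2$.*

**Theorem 1.2.** *(a) $\mathcal W_n$ is null-$k$-quasi-isotopic if and only if $k<n$.*

*(b) $\mathcal W_n$ is strongly null-$1$-quasi-isotopic if and only if $n\ge2$.*

Theorem 1.1(a), which is sharp by Example (i), extends Theorems 3.3 and 3.4 of [MR2] to weak quasi-isotopy. That paper obtains the cobordism under the weak hypothesis only for $k=1$.

Part (b) gives the invariance of all $\bar\mu$-invariants, of any length, in which each index occurs at most $2k+1$ times. The previous bound, due to Melikhov and Mikhailov [MM; Theorem 2.12(a)], was $k+1$, with one index allowed $k+2$ times when $k\ge1$.

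Part (c) is a geometric form of Melikhov's theorem [Me; Theorem B] that colored type $k$ invariants of PL isotopy are invariant under $k$-quasi-isotopy, and implies that theorem for links in $S^3$.

Theorem 1.2 decides both parts of the conjecture as stated in [Me]. We do not decide the clause "even weakly" of the original conjecture for $n\ge2$.

### 1.4. Nested neighborhoods

**Lemma 1.3.** *Let $L$ and $L'$ be the two resolutions of a (weak) $k$-quasi-embedding. There are compact connected $3$-manifolds $R_0\subset\dots\subset R_k\subset S^3$ such that $R_0$ is a neighborhood of the lobe, $L$ and $L'$ agree outside $R_0$, each of them meets each $R_j$ in a single proper arc, and each inclusion $R_j\subset R_{j+1}$ is trivial on $\pi_1$ (resp. on $H_1$).*

*Proof.* Let $Q_j$ be the component of $P_j\cup f(J_j)$ containing the lobe. Then $f^{-1}(Q_j)=J_j$, and $Q_j\subset Q_{j+1}$ is trivial on $\pi_1$ (resp. $H_1$). Take regular neighborhoods $R_j$ of the $Q_j$, of increasing thickness, and resolve the double point inside $R_0$. ∎

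## 2. Cobordism and cables

### 2.1. Preliminaries

We write $\gamma_1H=H$ and $\gamma_{i+1}H=[\gamma_iH,H]$. In the situation of Lemma 1.3, let $K$ be the component that meets $R_0$ and let $G=\pi_1(S^3\setminus L)$. Let $\mu$ be a meridian of $K$ in $R_0$, and $N_G$ its normal closure in $G$.

**Lemma 2.1.** *Let $y$ be a loop in $R_0\setminus L$ with $\operatorname{lk}(y,K)=0$. For a weak $k$-quasi-embedding, $y\in\gamma_{k+1}G$. For a $k$-quasi-embedding with $k\ge1$, also $y\in\gamma_kN_G$.*

*Proof.* Let $\Pi_j\subset G$ be the image of $\pi_1(R_j\setminus L)$. Since $L\cap R_j$ is one arc, the kernel of $\pi_1(R_j\setminus L)\to\pi_1(R_j)$ is normally generated by $\mu$. Triviality of the inclusions on $H_1$ therefore gives
$$\Pi_j\subset\langle\mu\rangle\,[\Pi_{j+1},\Pi_{j+1}]\qquad(j<k),$$
and triviality on $\pi_1$ gives $\Pi_{k-1}\subset N_G$.

Let $H$ be a subgroup containing $\mu$. The group $\langle\mu\rangle\gamma_iH/\gamma_{i+1}H$ is generated by a central subgroup and one more element, so it is abelian. Hence $\Pi_{j+1}\subset\langle\mu\rangle\gamma_iH$ implies $\Pi_j\subset\langle\mu\rangle\gamma_{i+1}H$.

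Starting from $\Pi_k\subset G$ we get $\Pi_0\subset\langle\mu\rangle\gamma_{k+1}G$. Starting from $\Pi_{k-1}\subset N_G$ we get $\Pi_0\subset\langle\mu\rangle\gamma_kN_G$. If the subscript of $\gamma$ is $1$, we are done. Otherwise the exponent of $\mu$ in $y$ equals $\operatorname{lk}(y,K)=0$. ∎

### 2.2. $k$-Cobordism

Let $V=V_1\sqcup\dots\sqcup V_m\subset S^3\times I$ be compact oriented connected surfaces joining the corresponding components of two links. Push each $V_i$ off $V$ so that the pushed loops have zero linking number with $V_i$. Then $V$ is a *$k$-cobordism* if the image of each $\pi_1(V_i)$ lies in the subgroup generated by the pushed boundary curves and $\gamma_k\pi_1(S^3\times I\setminus V)$; see [Co], [MR2; §3.2].

**Theorem 2.2.** *Weak $k$-quasi-isotopy implies $(k+1)$-cobordism.*

*Proof.* As in [MR2], we replace each double point of the trace of the homotopy by a handle. To do so, realize the crossing change by two oriented band moves inside $W=R_0\times[t-\varepsilon,t+\varepsilon]$. Each $V_i$ is then an annulus with handles, so $\pi_1(V_i)$ is generated by a boundary curve and conjugates of loops in the pieces $V\cap W$.

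The only critical points of $V\cap W$ are saddles. Hence $W\setminus V$ arises from its bottom level $R_0\setminus L$ by attaching $2$-handles. The pushoff of a loop in $V\cap W$ is therefore homotopic, in the complement of $V$, to a loop $y\subset R_0\setminus L$, and $\operatorname{lk}(y,K)=0$ by the choice of the pushoff. By Lemma 2.1 it lies in $\gamma_{k+1}$. ∎

In particular, the deduction of [MR2; Corollary 3.6] now shows that Cochran's invariants $\beta^i$, $i\le k$, are invariant under weak $k$-quasi-isotopy.

### 2.3. Cables and $\bar\mu$-invariants

The *Milnor group* $\mathcal G$ of a link $\Lambda$ is the largest quotient of its group in which the normal closure of every meridian is abelian. We use three facts.

(M1) The normal subgroup of $\mathcal G$ generated by the meridians of $r$ components is nilpotent of class $\le r$. This is Fitting's theorem.

(M2) If two knots in the complement of $\Lambda$ represent conjugate elements of $\mathcal G$, then adjoining them to $\Lambda$ gives link homotopic links [Mi1; Theorem 3].

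(M3) If each index $i$ occurs $n_i$ times in $I$, then $\bar\mu_L(I)$ equals a $\bar\mu$-invariant of $L^{\mathbf n}$ with distinct indices, and the latter is a link homotopy invariant [Mi2; Theorems 7, 8].

The plan of changing one parallel copy at a time and applying (M2) is taken from the proof of [MR2; Theorem 3.4].

**Proposition 2.3.** *Let $L'$ arise from $L$ by a self-crossing $f$ of the $i$-th component $K$. Then $L^{\mathbf n}$ and $L'^{\,\mathbf n}$ are link homotopic in each of the following cases:*

1. *$f$ is a weak $k$-quasi-embedding and $\sum n_j\le2k+3$;*
2. *$f$ is a $k$-quasi-embedding and $n_i\le2k+1$;*
3. *$\sum_{j\ne i}n_j\le1$.*

*Proof.* Discard the components with $n_j=0$, and put $n=n_i$. We may assume that $n\ge2$; in case 2 this forces $k\ge1$.

*The twist.* The crossing change is a full twist of two oppositely directed strands of $K$ passing through a small disk $F\subset R_0$. Since $\operatorname{lk}(\partial F,K)=0$, the full twist of the $2n$ strands of $L^{\mathbf n}$ through $F$ gives $L'^{\,\mathbf n}$. Let the twisting take place in a thin cylinder $O$ whose top face is $F$, the lobe beginning and ending on this face. Let $T$ be a thin tubular neighborhood of $L$ containing $L^{\mathbf n}$. It meets $F$ in two disks $E$ and $E'$.

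Transport along the lobe, parallel to the cable, is an orientation reversing homeomorphism $E\to E'$. Join a point of $\partial E$ to its image by an arc $a\subset F$, and close up $a$ by the track of this point on $\partial T$. Call the resulting loop $y$. By winding $a$ around $E$ we arrange that $\operatorname{lk}(y,K)=0$.

Shrink $F$ to a regular neighborhood of $E\cup a\cup E'$. The transport then extends to a reflection $\rho$ of $F$ that reverses $a$. Place the base point on the mirror. Let $H$ be the half of $F$ containing $E$, punctured at the points $p_1,\dots,p_n$ of the cable. In the complement of the cable,
$$\rho(m)=y^{-1}my\quad\text{for every loop } m\subset H.\tag{1}$$
Likewise, consider a loop that goes in $H$ to $p_r$, follows the $r$-th copy of the lobe, and returns along the mirror path. It is homotopic to $y$ in the complement of the other components of the cable.

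*One copy at a time.* Choose $\rho$-invariant disks $F_0\subset\dots\subset F_n=F$ such that $F_r$ contains $p_1,\dots,p_r$, their mirror images, and no other punctures. Let $\Lambda_r$ arise from $L^{\mathbf n}$ by the full twist of the strands through $F_r$. Thus $\Lambda_0=L^{\mathbf n}$ and $\Lambda_n=L'^{\,\mathbf n}$.

The twist on $F_r$ is the twist on $F_{r-1}$ followed by the braid in which $p_r$ and $\rho(p_r)$ travel once around the annulus $F_r\setminus F_{r-1}$. So $\Lambda_{r-1}$ and $\Lambda_r$ differ only in the $r$-th copy of $K$. Let $\Lambda$ be their common sublink, $\mathcal G$ its Milnor group, and $g\in\mathcal G$ the class of $\partial F_{r-1}$.

The two moving strands are oppositely directed. Hence if the $r$-th copy represents $yb$ in $\Lambda_{r-1}$, it represents $g^{\pm1}yg^{\mp1}b$ in $\Lambda_r$. By (M2) it suffices to prove that $[g,y]=1$.

Let $Y$ be the normal closure of $y$ in $\mathcal G$. Let $N$ be the normal closure of the meridians of the $n-1$ copies of $K$ in $\Lambda$. By (1), $g=m\,y^{-1}m^{-1}y$ with $m\in N$, so
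$$g\in[N,Y].\tag{2}$$

*The depth of $y$.* Lemma 2.1 concerns $G$, whereas $\Lambda$ has been twisted inside $O$. To compare the two, let $Z$ be the closure of $S^3\setminus(T\cup O)$, which misses $\Lambda$. By van Kampen's theorem, $\pi_1(Z)\to G$ is onto. Its kernel is normally generated by $\nu=\mu\mu_0^{-1}$, where $\mu=\partial E$ and $\mu_0$ is the copy of $\mu$ on the bottom face of $O$.

In the complement of $\Lambda$, loops on the top and bottom faces are identified by the Dehn twist along $\partial F_{r-1}$. This twist acts trivially modulo the normal closure of $g$. By (2), the image of $\nu$ in $\mathcal G$ lies in $[N,Y]$.

Define a normal subgroup $S\subset\mathcal G$ as follows. In case 1, $S=\gamma_{k+1}\mathcal G$. In case 2, $S=\gamma_kN$. In case 3, $S$ is the normal closure of the meridian of the component other than $K$, or trivial if there is none.

We claim that $y\in S\,[N,Y]$. In cases 1 and 2, lift the conclusion of Lemma 2.1 to $\pi_1(Z)$ and map it to $\mathcal G$, noting that $\mu$ maps into $N$. In case 3, argue in the same way, using that $y$ lies in every term of the lower central series of the group of the knot $K$ and that $\mathcal G$ is nilpotent.

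Thus the image $\bar Y$ of $Y$ in the nilpotent group $\mathcal G/S$ satisfies $\bar Y=[\mathcal G/S,\bar Y]$. So $\bar Y$ is trivial, that is, $Y\subset S$.

Now apply (2) and (M1). In case 1, $[g,y]\in\gamma_{2k+3}\mathcal G=1$, since $\Lambda$ has at most $2k+2$ components. In case 2, $[g,y]\in\gamma_{2k+1}N=1$, since $n-1\le2k$. In case 3, both $g$ and $y$ lie in the abelian group $S$. ∎

*Proof of Theorem 1.1(a),(b).* Part (a) and the sufficiency in (b) follow from Theorem 2.2 and Proposition 2.3.

Conversely, suppose that $n_i\ge2k+2$ and $\sum_{j\ne i}n_j\ge2$. If some $n_j\ge2$ with $j\ne i$, take $\mathcal M_{k+1}$ as components $i$ and $j$. Otherwise there are distinct $j,j'\ne i$ with $n_j=n_{j'}=1$. In that case take the first component of $\mathcal M_{k+1}$ as component $i$, and two zero-framed parallels of the second as components $j$ and $j'$. Let all other components be split unknots.

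By Example (i), the resulting link $L$ is strongly null-$k$-quasi-isotopic. But $L^{\mathbf n}$ contains the $(2k+2,2)$-cable of $\mathcal M_{k+1}$, which is not link homotopically trivial by (M3). ∎

By (M3) we obtain

**Corollary 2.4.** *The invariant $\bar\mu(I)$ is preserved by $k$-quasi-isotopy if no index occurs in $I$ more than $2k+1$ times. It is preserved by weak $k$-quasi-isotopy if $I$ has length at most $2k+3$.*

*Remark.* The first assertion fails for weak quasi-isotopy. Double one component of the Borromean rings. Undoing the clasp is a weak null-$1$-quasi-isotopy, yet $\bar\mu(123123)\ne0$ [FY]. This invariant is preserved by self $C_2$-moves [FY; Theorem 2.1] and by local knotting, so Theorem 1.1(c) also fails for weak quasi-isotopy.

## 3. Claspers and the Jones polynomial

### 3.1. Self $C_{k+1}$-moves

A *$C_j$-move* is surgery along a simple tree clasper with $j+1$ leaves. It is a *self* $C_j$-move if all the leaves are on one component. A $C_1$-move is a crossing change. We need two results of Habiro, valid for tangles in any compact oriented $3$-manifold.

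(H1) If two simple tree claspers with $j+1$ leaves are homotopic, with their leaves kept fixed, then the results of the two surgeries are related by $C_{j+1}$-moves. The homotopy may cross the tangle [Ha; Theorem 4.3].

(H2) If two tangles are related by $C_j$-moves, their difference is an integer combination of singular tangles with $j$ double points [Ha; §6]. As usual, a singular tangle stands for the alternating sum of its resolutions.

**Theorem 3.1.** *$k$-Quasi-isotopic links are related by ambient isotopies, self $C_{k+1}$-moves, and insertions and deletions of local knots.*

*Proof.* In the situation of Lemma 1.3, we show by induction on $j$ that the arcs $L\cap R_j$ and $L'\cap R_j$ are related within $R_j$ by $C_{j+1}$-moves and local knots. For $j=0$ they differ by a crossing change.

For the inductive step, let $\Gamma\subset R_j$ be the tree of one of these $C_{j+1}$-moves. All its leaves lie on the single arc in $R_j$. Slide them along this arc into a small ball $B$ that meets the link in an unknotted arc.

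Every loop in $\Gamma\cup B$ lies in $R_j$, so it is null-homotopic in $R_{j+1}$. Hence $\Gamma$ is homotopic in $R_{j+1}$, with its leaves fixed, to a tree clasper $\Gamma'\subset B$. Surgery along $\Gamma'$ inserts a local knot. By (H1), surgeries along $\Gamma$ and $\Gamma'$ differ by $C_{j+2}$-moves in $R_{j+1}$.

Finally, $R_k$ meets only one component, so the moves obtained for $j=k$ are self $C_{k+1}$-moves. ∎

### 3.2. The Kauffman bracket

Let $\langle L\rangle$ be the Kauffman bracket of $L$ with all components zero-framed, normalized so that the unknot has value $d=-A^2-A^{-2}$. Put $A=-e^h$. At $h=0$ the bracket ignores crossings and framings, and equals $(-2)^c$ on a diagram with $c$ components.

Let $S_0$ and $S_\infty$ denote the oriented and the unoriented smoothing of a double point. Up to a power of $-A^3$, the difference of the two resolutions is
$$(A^2-A^{-2})S_0+(A^4-A^{-4})S_\infty\tag{3}$$
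at a self-intersection of a component, and
$$(A-A^{-1})(S_0-S_\infty)\tag{4}$$
at an intersection of two components.

For a two-component link $L=K\cup C$, set $\Delta(L)=\langle L\rangle-\langle K\rangle\langle C\rangle$.

**Proposition 3.2.** *The condition $\Delta(L)=O(h^{k+3})$ is preserved by self $C_{k+1}$-moves and by local knots, and hence by $k$-quasi-isotopy.*

*Proof.* A local knot multiplies $\Delta$ by an invertible power series. By (H2), applied in the exterior of the unchanged component, it remains to show that $\Delta(S)=O(h^{k+3})$ for every singular link $S$ with $k+1$ self-intersections.

We have $\Delta(S)=\langle S\rangle-\langle S'\rangle$, where $S'$ is the split union of the two singular components. One passes from $S$ to $S'$ by crossing changes between the components. So $\Delta(S)$ is a signed sum of brackets of singular links with $k+1$ self-intersections and one intersection of the two components.

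Expand such a bracket by (3) and (4). All coefficients are $O(h^{k+2})$. Once the self-intersections are smoothed, the remaining double point lies on two different circles. Its two smoothings thus have equally many components, and the difference $S_0-S_\infty$ in (4) contributes one more factor of $h$.

The last assertion follows from Theorem 3.1. ∎

### 3.3. The Whitehead links

The Jones polynomial is suggested as an approach to the conjecture in [Me; §3]. It is applied to $\mathcal W_2$ in [FY; Example 3.3], and to ambient isotopy of iterated Whitehead doubles in [Sa]. What we need is its exact order of vanishing.

**Theorem 3.3.** $\Delta(\mathcal W_n)=\pm24\cdot16^n\,h^{n+2}+O(h^{n+3})$.

*Proof.* Write $\mathcal W_n=K\cup C$, with $K$ the $n$-fold double of the core of the solid torus exterior of $C$. The Kauffman skein module of this solid torus is $\mathbb Q[[h]][z]$, where $z$ is the core and the product is given by stacking (see [Li; Chapter 13]). An element $p$ has bracket $p(d)$ in $S^3$. Together with $C$ it has bracket $d\,p(\lambda)$, where $\lambda=-A^4-A^{-4}$. Modulo $h$, the class of a link depends only on the free homotopy classes of its components.

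Let $\Omega$ be the linear operator induced by the untwisted embedding of the solid torus onto a neighborhood of the Whitehead curve. Then $K$ represents $\Omega^nz$ and $\Omega1=1$. Since the Whitehead curve is unknotted in $S^3$, we also have $(\Omega p)(d)=p(d)$. Hence
$$\Delta(\mathcal W_n)=d\cdot\big(\Omega^n(z-d)\big)(\lambda).\tag{5}$$

Undoing the clasp of the Whitehead curve gives a trivial circle. Its oriented smoothing is $z^2$ modulo $h$. The other smoothing is a curve winding twice, which is $2-z^2$ modulo $h$. So (3) gives
$$\Omega z\equiv d\pm\big(4hz^2+8h(2-z^2)\big)=d\mp4h(z^2-4)\pmod{h^2}.\tag{6}$$

Next, $\Omega(z^j)$ is represented by $j$ null-homotopic curves. Either smoothing of a crossing between two of them gives one null-homotopic curve. By (4), such crossings can be changed without affecting the class modulo $h^2$. Stacking the curves in this way, we get $\Omega(z^j)\equiv(\Omega z)^j$, and therefore
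$$\Omega p\equiv p(\Omega z)\pmod{h^2}.\tag{7}$$

Suppose that $q(d)=0$. By (6), (7) and Taylor's formula, $\Omega q=h\tilde q$ with $\tilde q\equiv\mp4\,q'(d)(z^2-4)$ modulo $h$. Moreover $\tilde q(d)=0$, and $\tilde q'(d)\equiv\pm16\,q'(d)$ modulo $h$.

By induction, $\Omega^n(z-d)=h^nq_n$, where $q_n(d)=0$ and $q_n'(d)\equiv\pm16^n$ modulo $h$. Since $\lambda-d=-12h^2+O(h^3)$, the theorem follows from (5). ∎

*Proof of Theorems 1.2(a) and 1.1(c).* The unlink has $\Delta=0$. By Proposition 3.2 and Theorem 3.3, $\mathcal W_n$ cannot be trivialized by self $C_{n+1}$-moves and local knots, and so is not null-$n$-quasi-isotopic. With Example (ii) this proves Theorem 1.2(a). Taking $n=k+1$ shows that Theorem 3.1 is sharp. ∎

Topologically isotopic PL links are $k$-quasi-isotopic for all $k$ [MR1; Corollary 1.4(b)]. Hence

**Corollary 3.4.** *No two of the links $\mathcal W_1,\mathcal W_2,\dots$ are topologically isotopic, and none is topologically isotopic to the unlink.*

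## 4. Strong 1-quasi-isotopy

### 4.1. Basic observations

Let $\sim$ denote strong $1$-quasi-isotopy. The definition gives the following principle.

$(*)$ *If a ball meets only one component of a link, then a link homotopy of the tangle in this ball, in which each arc may cross itself, is a strong $1$-quasi-isotopy.*

**Lemma 4.1.** *If $L\sim L'$, the same holds for their untwisted Whitehead doubles along a component $K$.*

*Proof.* Crossing changes on other components remain admissible, since their balls miss a thin neighborhood of $K$.

Consider a crossing change on $K$ whose lobe lies in the interior of a ball $B$ missing the other components. Place the clasp of the double in $B$, just beyond the end of the lobe. A single subarc of the double now runs along the lobe, turns at the clasp, and runs back. This subarc lies in $B$ and contains all four strands at the crossing. So the four induced crossing changes are admissible.

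They alter the twisting of the double. This is corrected by crossing changes between the two strands next to the turn, and these have small lobes. ∎

### 4.2. The link $\mathcal W_2$

**Theorem 4.2.** *$\mathcal W_2$ is strongly null-$1$-quasi-isotopic.*

The proof uses self-crossings of one component to reduce the problem to a single integer, and self-crossings of the other to change that integer by one.

*Proof. Step 1: a family of links.* Write $\mathcal W_2=K\cup C$, where $C$ bounds a disk $D$ and $K$ is the double of a Whitehead curve meeting $D$ twice. The exterior $B$ of $D$ is a ball. The Whitehead curve meets $B$ in two arcs $\alpha$ and $\beta$, each of them unknotted.

Put the clasp of $K$ on $\alpha$. Then $K\cap B$ consists of four arcs $A_0,A_1,A_2,A_3$, in this order along $K$. The arcs $A_0$ and $A_2$ follow $\alpha$ and form the clasp, while $A_1$ and $A_3$ are parallel to $\beta$.

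Undo the clasp and retract $A_0$ and $A_2$ along $\alpha$ until they are close to $D$; keep the same names for the arcs. The resulting knot $K_0$ bounds a band along $\beta$ whose two ends protrude slightly through $D$. Thus $K_0\cup C$ is the unlink, and $K_0\cap B$ is a trivial tangle.

Join the ends of the band by a short arc $e\subset B$ running alongside $D$ from $A_0$ to $A_2$. The arc $e$ divides $K_0$ into two loops $\ell_1\supset A_1$ and $\ell_3\supset A_3$, each containing $e$. Since $\beta$ is unknotted in $B$, each of these loops lies in a ball missing $C$.

Let $\mathcal F$ be the Milnor group of $B\setminus(A_1\cup A_2\cup A_3)$. It is the reduced free group on meridians $x_1,x_2,x_3$, where we take $x_2$ at the end of $e$. An arc replacing $A_0$ determines an element $w\in\mathcal F$, and $w$ determines the resulting tangle up to link homotopy [HL; §1]. By $(*)$ we get a link $L(w)$, well defined up to $\sim$.

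Let $M$ be the normal closure of $x_2$ in $\mathcal F$; it is abelian. The link $L(1)$ is the unlink. Restoring the clasp shows that $\mathcal W_2=L(w_0)$, where $w_0$ is a conjugate of $x_2^{\pm1}$. It suffices to prove that all the links $L(w)$ with $w\in M$ are equivalent.

*Step 2: self-crossings of $K$.* We claim that for $w\in M$,
$$L(w\,g^{-1}x_2g)\sim L(w)\quad\text{if $g$ lies in the normal closure of $x_1$ or of $x_3$.}\tag{8}$$

Let $g$ lie in the normal closure of $x_3$. By finger moves across $A_3$, change $e$ into an arc leading to the meridian $g^{-1}x_2g$. Since $A_3$ is not part of $\ell_1$, this changes $\ell_1$ by an isotopy in $S^3\setminus C$. Realize $w$ by altering only the part of $A_0$ that is not in $\ell_1$.

The crossing change of $A_0$ with $A_2$ along the new arc $e$ multiplies $w$ by $g^{-1}x_2g$. It has $\ell_1$ as a lobe, so it is admissible. The case of $x_1$ is symmetric, using $\ell_3$. The side on which $w$ is multiplied is irrelevant because $M$ is abelian. This proves (8).

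The group $M$ is generated by
$$x_2,\quad[x_2,x_1],\quad[x_2,x_3],\quad s=[[x_2,x_1],x_3],\quad s'=[[x_2,x_3],x_1].$$
Apply (8) with $g=1,\ x_1,\ x_3,\ [x_1,x_3]$. It follows that $L(w)$ is unchanged when $w$ is multiplied by any of the first three generators, or by $[x_2,[x_1,x_3]]=ss'^{-1}$.

Let $\psi(w)$ be the coefficient of $X_1X_2X_3$ in the Magnus expansion $x_i\mapsto1+X_i$ of $w$. This is a homomorphism on $M$, since every nonconstant term in the expansion of an element of $M$ contains $X_2$. It vanishes on the first three generators, and $\psi(s)=\psi(s')=-1$. Hence *for $w\in M$, the class of $L(w)$ depends only on $\psi(w)$.*

*Step 3: self-crossings of $C$.* Let $\sigma$ be a two-strand string link whose closure is the Whitehead link. Its Milnor invariants of length $\le3$ vanish. The coefficient of $X_1X_2X_2$ in its first longitude is $\bar\mu(1221)=\bar\mu(1122)=\pm1$.

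Let $\tilde\sigma$ be obtained by doubling both strands of $\sigma$ with zero framing. Its longitudes arise from those of $\sigma$ by replacing each meridian by a product of two, so its invariants of length $\le3$ also vanish. By the classification in [HL], $\tilde\sigma$ is link homotopic to a braid in which just one strand moves, and we may choose which one. The motion is along an element of $\gamma_3$ of the Milnor group of the other three strands. This subgroup is central and is generated by commutators involving each of the three meridians once.

In the link $L(w)$, let $q$ be the point where $K$ crosses $D$ between $A_0$ and $A_1$, and $q'$ the point where it crosses between $A_2$ and $A_3$. Moving $C$ inside $D$, we may assume that $D$ has two parallel tongues, separated by a slit, that meet $K$ only in $q$ and $q'$, near their tips. Inside a ball missing $K$, tie the two tongues, as zero-framed bands, into $\sigma$. Call the resulting link $L^*$. We compare it with $L(w)$ in two ways.

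First, $L^*$ arises by inserting $\tilde\sigma$ into the four edges of the tongues. Enlarge the ball to include the bottom of the slit. It still misses $K$, and the two inner edges now belong to one arc. Choose one inner edge as the moving strand. Its motion becomes trivial once it may cross the other inner edge. By $(*)$, $L^*\sim L(w)$.

Second, retract the tongues, letting their tips drag the strands of $K$ at $q$ and $q'$. In $L(w)$ this produces two parallel fingers of $K$ in the exterior of the retracted disk. One is made of subarcs of $A_0$ and $A_1$, the other of subarcs of $A_2$ and $A_3$. In $L^*$ it produces the same fingers tied into $\sigma$. So $L^*$ also arises by inserting $\tilde\sigma$ into the tangle $K\cap B$.

This time choose the strand in $A_0$ as the moving one. By $(*)$, $L^*\sim L(w\zeta)$ for some $\zeta\in\gamma_3\mathcal F\subset M$. The meridians of the other three strands of $\tilde\sigma$ are conjugates of $x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}$, and conjugating the entries does not affect a commutator in $\gamma_3\mathcal F$. Now $A_0$ and $A_1$ double the first strand of $\sigma$, while $A_2$ and $A_3$ double the second. Hence $\psi(\zeta)$ is, up to sign, the coefficient of $X_1X_2X_2$ in the first longitude of $\sigma$. That is, $\psi(\zeta)=\pm1$.

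Thus $L(w)\sim L(w\zeta)$ for every $w\in M$, where $\psi(\zeta)=\pm1$ does not depend on $w$. By Step 2, all the links $L(w)$ with $w\in M$ are equivalent. ∎

*Proof of Theorem 1.2(b).* For $n\ge2$, combine Theorem 4.2 with Lemma 4.1. The case $n=1$ is excluded by Theorem 1.2(a). ∎

*Remark.* The largest $k$ for which $\mathcal W_n$ is strongly null-$k$-quasi-isotopic is therefore $1$ when $n=2$. For $n\ge3$ it lies between $1$ and $n-1$, and we do not know its exact value.

## References

[Co] T. D. Cochran, *Derivatives of links: Milnor's concordance invariants and Massey's products*, Mem. Amer. Math. Soc. **84** (1990), no. 427.

[FY] T. Fleming and A. Yasuhara, *Milnor's isotopy invariants and generalized link homotopy*, arXiv:math/0511477.

[HL] N. Habegger and X.-S. Lin, *The classification of links up to link-homotopy*, J. Amer. Math. Soc. **3** (1990), 389–419.

[Ha] K. Habiro, *Claspers and finite type invariants of links*, Geom. Topol. **4** (2000), 1–83.

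[Li] W. B. R. Lickorish, *An Introduction to Knot Theory*, Springer, 1997.

[Me] S. A. Melikhov, *Topological isotopy and finite type invariants*, arXiv:2406.09331.

[MM] S. A. Melikhov and R. V. Mikhailov, *$n$-Quasi-isotopy: III. Engel conditions*, arXiv:math/0201022.

[MR1] S. A. Melikhov and D. Repovš, *$n$-Quasi-isotopy: I. Questions of nilpotence*, arXiv:math/0103113.

[MR2] S. A. Melikhov and D. Repovš, *$n$-Quasi-isotopy: II. Comparison*, arXiv:math/0103114.

[Mi1] J. Milnor, *Link groups*, Ann. of Math. **59** (1954), 177–195.

[Mi2] J. Milnor, *Isotopy of links*, in: Algebraic Geometry and Topology, Princeton Univ. Press, 1957, 280–306.

[Sa] B. Sathaye, *Link homotopic but not isotopic*, arXiv:1601.05292.
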